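\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title[Rational exponents for two-colour Ramsey numbers]{Rational exponents for two-colour hypergraph Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C55, 05C65, 05C35, 05D10}
\keywords{off-diagonal Ramsey numbers, hypergraphs, rational exponents, random algebraic constructions}
\begin{abstract}
For each $d\ge3$ and each rational $\gamma>1$, we find a single $d$-uniform hypergraph $H$ whose ordinary two-colour Ramsey number against a clique satisfies
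$$r(H,K_N^{(d)})=\Theta\bigl((N^{d-1}/\log N)^\gamma\bigr).$$
In particular, every rational number greater than two is the off-diagonal Ramsey exponent of a triple system.
We also determine the order of $r(H,K_N^{(d)})$ when $H$ is complete $d$-partite with one sufficiently large part.
The lower bounds merge boundedly many random relabellings of an algebraic hypergraph into one colour.
Finally, for every tightly connected $d$-partite $H$, we show that the Ramsey problem is equivalent, up to logarithmic factors, to a Tur\'an problem with degree constraints.
\end{abstract}
\maketitle

\section{Introduction}

For a $d$-uniform hypergraph, or $d$-graph, $H$, let $r_k(H;K_N^{(d)})$ be the smallest $n$ such that the union of any $k$ $H$-free $d$-graphs on the same $n$ vertices has an independent set of size $N$.
The case $k=1$ is the classical off-diagonal Ramsey number $r(H,K_N^{(d)})$.
For graphs and $k\ge3$, Alon and R\"odl \cite{AR} found the order of these numbers for several bipartite $H$, including $K_{s,t}$ with $s\ge2$ and $t>(s-1)!$.
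Yang \cite{Yang} recently combined their method with the solution of the rational exponents conjecture \cite{CJJ}.
For each rational $\gamma>1$, he obtained a bipartite graph $H$ with $r_k(H;K_N)=\Theta((N/\log N)^\gamma)$ whenever $k\ge3$.

The classical case $k=1$ is much less well understood.
For graphs, cliques realize the integer exponents, by a theorem of Brada\v{c} \cite{Bradac}, but the exponent of $r(C_4,K_N)$ is unknown.
For $3$-graphs, Gishboliner, Hajebi and Li \cite{GHL} have characterized those $H$ for which $r(H,K_N^{(3)})$ is polynomial, proving a conjecture from \cite{CFG}.
It is then natural to ask which exponents occur.
Known values include $3/2$, for the loose triangle \cite{KMVtri}, and $2$, for two triples with a common pair \cite{RS,KMV}.

We prove a rational exponents theorem for $k=1$ in every uniformity at least three.
For a graph $J$, the \emph{cone} $L_d(J)$ is the $d$-graph obtained by adding the same $d-2$ new vertices to every edge of $J$.

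\begin{theorem}\label{thm:main}
Let $d\ge3$ and let $\gamma>1$ be rational.
There is a connected bipartite graph $J$ such that $H=L_d(J)$ satisfies
$$r(H,K_N^{(d)})=\Theta\bigl((N^{d-1}/\log N)^\gamma\bigr).$$
Moreover, $r_k(H;K_N^{(d)})$ has this order for every fixed $k\ge1$.
\end{theorem}

A $d$-graph is \emph{tightly connected} if any two edges are joined by a sequence of edges in which consecutive members share $d-1$ vertices.
Cones over connected graphs have this property, and within this class the range in Theorem~\ref{thm:main} is complete.
Indeed, a tightly connected $d$-graph with more than one edge contains two edges sharing $d-1$ vertices, and that configuration has Ramsey number $\Theta(N^{d-1}/\log N)$ \cite{RS,KMV}.
Hence a rational number is the Ramsey exponent of such a $d$-graph if and only if it is at least $d-1$.

For $d=3$, cones are also called link hypergraphs.
Conlon, Fox and Sudakov \cite[Proposition~6.1]{CFS} gave a polynomial upper bound for their Ramsey numbers when $J$ is bipartite, and Fox and He \cite{FH} showed that the growth is $N^{\Theta(N)}$ otherwise.
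Our method also gives exact orders for cones over the complete bipartite graphs treated by Alon and R\"odl, and for complete $d$-partite hypergraphs with a large part.

\begin{theorem}\label{thm:complete}
Let $d\ge3$ and let $s_1,\dots,s_{d-1}$ be positive integers with product $s\ge2$.
For all sufficiently large fixed $t$ and every fixed $k\ge1$,
$$r_k\bigl(K^{(d)}_{s_1,\dots,s_{d-1},t};K_N^{(d)}\bigr)=\Theta\bigl((N^{d-1}/\log N)^{s}\bigr).$$
For $K^{(3)}_{1,s,t}=L_3(K_{s,t})$, it suffices that $t>(s-1)!$.
\end{theorem}

For example, $r(L_3(C_4),K_N^{(3)})=\Theta(N^4/\log^2N)$.
Erd\H{o}s conjectured that $r(C_4,K_N)=O(N^{2-c})$ for some $c>0$ (see \cite{CG}), which would make one forbidden colour polynomially weaker than three.
For the cone over $C_4$ there is no such gap.

If logarithmic factors are ignored, no algebraic structure is needed.
Let $\alpha_H(n)$ be the least independence number of an $H$-free $d$-graph on $n$ vertices, so that $r(H,K_N^{(d)})>n$ exactly when $\alpha_H(n)<N$.
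Call a $d$-graph \emph{$Q$-bounded} if, for $1\le j<d$, every $j$-set lies in at most $Q^{d-j}$ edges.
Let $Q_H(n)$ be the largest integer $Q$ for which some $Q$-bounded $H$-free $d$-graph on $n$ vertices has at least $2^{-d-1}nQ^{d-1}$ edges.

\begin{theorem}\label{thm:general}
Let $d\ge3$ and let $H$ be a tightly connected $d$-partite $d$-graph with at least two edges.
For all sufficiently large $n$,
$$\frac{n}{4Q_H(n)}\le\alpha_H(n)\le(\log n)^{d^2}\frac{n}{Q_H(n)}.$$
\end{theorem}

The lower bounds start from the random relabellings of Alon and R\"odl.
The union of several relabellings of an $H$-free hypergraph usually contains $H$, which is why their argument spends one colour on each relabelling.
We instead colour the \emph{pairs} of vertices, and retain an edge of the $i$th relabelling only when all its pairs have colour $i$.
Every tightly connected subhypergraph then comes from one relabelling.
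This use of a pair colouring is taken from Conlon, Fox, Gunby, He, Mubayi, Suk, Verstra\"ete and Yu \cite[Section~2]{CFG}, who used logarithmically many pair colours to make every tight component tripartite.

To obtain exact orders, the number of pair colours must be bounded.
We therefore need a given $N$-set to avoid the retained edges of one relabelling with probability at most $n^{-cN}$, where $c$ does not depend on the number of pair colours.
Section~\ref{sec:merge} proves this for hypergraphs with pseudorandom links.
The proof follows a shrinking set of available labels for each vertex, in the spirit of Kleitman and Winston \cite{KW}.

Section~\ref{sec:algebra} supplies such hypergraphs by the random algebraic method of Bukh \cite{Bukh} and Bukh and Conlon \cite{BC}.
Hypergraph versions of that method were used for Tur\'an problems by Ma, Yuan and Zhang \cite{MYZ} and by Liu and Dai \cite{LD}.
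Combining a symmetric polynomial model with a trace estimate follows \cite{CLYY,Yang}.
Section~\ref{sec:exponents} proves the matching upper bounds.
Section~\ref{sec:general} proves Theorem~\ref{thm:general}, and deduces that the Zarankiewicz exponent of any connected bipartite graph can be read off from the Ramsey number of one triple system.

The argument needs adjacent edges to share a pair.
It does not settle the case $k=1$ for graphs, and it does not reach exponents below $d-1$.

\begin{question}
Is every rational number in $(1,2)$ the exponent of $r(H,K_N^{(3)})$ for some $3$-graph $H$?
Is every rational number greater than one the exponent of $r(H,K_N)$ for some graph $H$?
\end{question}

\section{Rooted hypergraphs and Ramsey tools}\label{sec:tools}

Copies need not be induced, and forbidden hypergraphs have no isolated vertices.
Logarithms are to base $e$.
For a $d$-graph $G$ and a vertex set $T$, we write $\deg T$ for the number of edges containing $T$.
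If $|S|=d-2$, the \emph{link} $G_S$ is the graph on $V(G)$ whose edges are the pairs $xy$ with $S\cup\{x,y\}\in E(G)$.
Its adjacency matrix is $A(G_S)$.
The all-ones matrix is $\mathbf J$, and $\|\cdot\|$ is the operator norm.

A \emph{rooted $d$-graph} is a pair $(F,R)$ with $R\subsetneq V(F)$.
It is \emph{$(a,b)$-balanced} if every $U\subseteq V(F)\setminus R$ meets at least $b|U|/a$ edges.
Its power $F^{(t)}$ is the union of $t$ copies of $F$ that agree on $R$ and are otherwise disjoint.

We use two examples.
First, if $(F,R)$ is an $(a,b)$-balanced rooted graph, then $L_d(F)$ is $(a,b)$-balanced when the new vertices are added to the roots, and its $t$th power is $L_d(F^{(t)})$.
Second, $K^{(d)}_{s_1,\dots,s_{d-1},1}$, rooted at its first $d-1$ parts, is $(1,s_1\cdots s_{d-1})$-balanced, and its $t$th power is $K^{(d)}_{s_1,\dots,s_{d-1},t}$.

We quote four results.

\begin{theorem}[Conlon et al.\ {\cite[Sections~2.3 and~2.4]{CJJ}}]\label{thm:input}
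For integers $b>a\ge1$, there is a connected $(a,b)$-balanced rooted bipartite graph $(F,R)$, with $R\ne\varnothing$, such that $\ex(n,F^{(t)})=O(n^{2-a/b})$ for each fixed $t$.
\end{theorem}

\begin{lemma}[Erd\H{o}s \cite{Erdos}]\label{lem:box}
For $j\ge2$ and fixed positive integers $u_1,\dots,u_j$,
$$\ex\bigl(n,K^{(j)}_{u_1,\dots,u_j}\bigr)=O\bigl(n^{j-1/(u_1\cdots u_{j-1})}\bigr).$$
\end{lemma}

\begin{lemma}[Bukh--Conlon {\cite[Lemma~2.7]{BC}}]\label{lem:points}
For every $M$ there is $C$ such that the following holds for all large $q$.
Let $W,W'\subseteq\F_q^j$, with $j\le M$, each be the common zero set of at most $M$ polynomials over $\F_q$ of degree at most $M$.
Then $|W\setminus W'|\le C$ or $|W\setminus W'|\ge q/2$.
\end{lemma}

A hypergraph is \emph{linear} if distinct edges share at most one vertex.

\begin{lemma}[Duke--Lefmann--R\"odl \cite{DLR}]\label{lem:DLR}
For $d\ge3$ there is $c>0$ such that, for all large $\Delta$, every linear $d$-graph with $n$ vertices and maximum degree at most $\Delta$ has an independent set of size at least $cn(\log\Delta/\Delta)^{1/(d-1)}$.
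\end{lemma}

Let $\chi:\binom V2\to[k]$ be a colouring.
An \emph{$i$-clique} is a $d$-set all of whose pairs have colour $i$.
Given $d$-graphs $G_1,\dots,G_k$ on $V$, their \emph{$\chi$-merge} consists, for each $i$, of those edges of $G_i$ that are $i$-cliques.

\begin{lemma}[Merging]\label{lem:merge}
Let $d\ge3$ and let $H$ be tightly connected.
If $G_1,\dots,G_k$ are $H$-free, then so is their $\chi$-merge.
\end{lemma}

\begin{proof}
Two edges of the merge with $d-1\ge2$ common vertices are cliques of the same colour.
All edges of a copy of $H$ would therefore belong to one $G_i$.
\end{proof}

\begin{lemma}[A pair colouring]\label{lem:colouring}
For all $d,k$ there is $\kappa>0$ such that, for large $n$, some $\chi:\binom{[n]}2\to[k]$ has the following property.
For each $i\in[k]$ and all disjoint sets $X_1,\dots,X_d$ of size at least $\log^3n$, at least $\kappa|X_1|\cdots|X_d|$ of their transversals are $i$-cliques.
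\end{lemma}

\begin{proof}
Colour at random and put $\ell=\lceil\log^2n\rceil$.
Between two disjoint $\ell$-sets, a given colour has density below $1/(2k)$ with probability at most $e^{-\ell^2/(8k)}$.
Since $kn^{2\ell}e^{-\ell^2/(8k)}\to0$, we may fix $\chi$ for which this never occurs.
By averaging, if $|Y|\ge\ell$, then fewer than $\ell$ vertices outside $Y$ send fewer than $|Y|/(2k)$ pairs of colour $i$ to $Y$.

Choose $x_1\in X_1,\dots,x_d\in X_d$ in order.
The candidates in $X_j$ are the vertices joined in colour $i$ to all vertices already chosen.
Require each choice to preserve at least a $1/(2k)$ fraction of every later candidate set.
There are always at least $(2k)^{-d}|X_j|\ge2d\ell$ candidates in $X_j$, and the requirement excludes fewer than $d\ell$ of them.
Thus $\kappa=2^{-d}(2k)^{-d^2}$ suffices.
\end{proof}

\section{Pseudorandom links and one forbidden colour}\label{sec:merge}

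We call an $n$-vertex $d$-graph $G$ \emph{$(p,\varepsilon)$-pseudorandom} if $n^{-1}\le p\le n^{-\varepsilon}$ and, for all distinct $(d-2)$-sets $S,S'$,
\begin{align}
\|A(G_S)-p\mathbf J\|&\le pn^{1-\varepsilon},\label{eq:L1}\\
|E(G_S)\cap E(G_{S'})|&\le p^2n^2.\label{eq:L2}
\end{align}

\begin{theorem}\label{thm:transfer}
For $d\ge3$ and $0<\varepsilon\le1$ there is $C$ such that the following holds for large $n$.
If $H$ is tightly connected and some $H$-free $d$-graph on $n$ vertices is $(p,\varepsilon)$-pseudorandom, then
$$\alpha_H(n)\le C\Bigl(\frac{\log n}{p}\Bigr)^{1/(d-1)}.$$
\end{theorem}

\begin{proof}
Let $G$ be the given $d$-graph, with vertex set $V$.
Put $\delta=\varepsilon/(3d)$ and $k=\lceil3d/\delta\rceil$.
Fix $\chi$ and $\kappa$ from Lemma~\ref{lem:colouring}, and let
$$m=\left\lceil\Bigl(\frac{8\log n}{\kappa p}\Bigr)^{1/(d-1)}\right\rceil.$$
For large $n$,
\begin{equation}\label{eq:m}
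m\ge n^{3\delta},\qquad dm\le n/2,\qquad \frac8\kappa\log n\le pm^{d-1}=O(\log n).
\end{equation}

Fix $i\in[k]$ and a set $I\subseteq V$ of size $dm$.
For a uniform permutation $\sigma$ of $V$, let $\mathcal E$ be the event that no $i$-clique in $I$ is mapped to an edge of $G$.
We shall prove that
\begin{equation}\label{eq:goal}
\Pr(\mathcal E)\le n^{-\delta m/3}.
\end{equation}
This implies the theorem.
Indeed, take independent uniform permutations $\sigma_1,\dots,\sigma_k$.
The $\chi$-merge of $\sigma_1^{-1}(G),\dots,\sigma_k^{-1}(G)$ is $H$-free by Lemma~\ref{lem:merge}.
Its expected number of independent $dm$-sets is at most $\binom n{dm}n^{-k\delta m/3}<1$.

Partition $I$ into $m$-sets $U_1,\dots,U_{d-2},X,W$, and let $\mathcal U$ be the set of transversals of $U_1,\dots,U_{d-2}$.
Condition on the values of $\sigma$ on $U_1\cup\dots\cup U_{d-2}$.
For $S\in\mathcal U$ and $y\in V$, let $N_S(y)$ be the neighbourhood of $y$ in $G_{\sigma(S)}$, and put
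$$\omega(y)=\sum_{\{S,S'\}\in\binom{\mathcal U}2}|N_S(y)\cap N_{S'}(y)|.$$
By \eqref{eq:L2}, $\sum_y\omega(y)\le m^{2d-4}p^2n^2$.
Hence all but at most $n^{1-\delta}$ vertices $y$ satisfy
\begin{equation}\label{eq:overlap}
\omega(y)\le n^{1+\delta}m^{2d-4}p^2.
\end{equation}

Next reveal $\sigma(x)$ for $x\in X$, one vertex at a time.
For each $w\in W$ maintain a set $Z_w$, initially equal to $V$.
After revealing $\sigma(x)$, delete $N_S(\sigma(x))$ from $Z_w$ for every $S\in\mathcal U$ such that $S\cup\{x,w\}$ is an $i$-clique.
On the event $\mathcal E$, each $\sigma(w)$ must lie in the final set $Z_w$.

Say that $w$ is \emph{active} while $|Z_w|\ge n^{1-\delta}$.
Just before a step, call $(S,w)\in\mathcal U\times W$ \emph{poor for $y$} if $w$ is active and $|N_S(y)\cap Z_w|<p|Z_w|/2$.
Applying \eqref{eq:L1} to the indicator vector of $Z_w$ gives
$$\sum_{y\in V}\bigl(|N_S(y)\cap Z_w|-p|Z_w|\bigr)^2\le p^2n^{2-2\varepsilon}|Z_w|.$$
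A given pair is therefore poor for at most $4n^{1-2\varepsilon+\delta}\le n^{1-2\delta}$ vertices $y$.
It follows that at most $n^{1-\delta}$ vertices $y$ have more than $n^{-\delta}m^{d-1}$ poor pairs.

Call $x$ \emph{good} if $y=\sigma(x)$ satisfies \eqref{eq:overlap} and has at most $n^{-\delta}m^{d-1}$ poor pairs at that step.
Given the past, $\sigma(x)$ is uniform on at least $n/2$ vertices, so $x$ fails to be good with probability at most $4n^{-\delta}$.
Thus the set $X'$ of good vertices satisfies
\begin{equation}\label{eq:good}
\Pr(|X'|<m/2)\le2^m(4n^{-\delta})^{m/2}.
\end{equation}

Suppose that $|X'|\ge m/2$, and let $W'$ be the set of vertices still active at the end.
These vertices were active throughout.
We claim that $|W'|<m/2$.
Otherwise, Lemma~\ref{lem:colouring} gives at least $\frac\kappa2m^{d-1}|W'|$ triples $(S,x,w)\in\mathcal U\times X'\times W'$ that form $i$-cliques.
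In at most $n^{-\delta}m^d\le2n^{-\delta}m^{d-1}|W'|$ of them, $(S,w)$ is poor for $\sigma(x)$ at step $x$.
Hence some $w\in W'$ lies in at least $\frac\kappa4m^{d-1}$ of the remaining triples.
Let $\tau_x$ count those that involve this $w$ and a given $x\in X'$.

By inclusion--exclusion and \eqref{eq:overlap}, step $x\in X'$ deletes at least
$$\frac{\tau_xp}2|Z_w|-\omega(\sigma(x))\ge\Bigl(\frac{\tau_xp}2-n^{2\delta}m^{2d-4}p^2\Bigr)|Z_w|$$
elements from the current set $Z_w$.
Using $1-u\le e^{-u}$ and \eqref{eq:m}, its final size is at most
$$n\exp\Bigl(-\frac\kappa8pm^{d-1}+\frac{n^{2\delta}(pm^{d-1})^2}{m}\Bigr)\le1+o(1).$$
This contradicts $w\in W'$ and proves the claim.

Finally, reveal $\sigma$ on $W\setminus W'$.
Each such $w$ is mapped into $Z_w$ with conditional probability at most $2n^{-\delta}$.
Together with \eqref{eq:good}, this yields
$$\Pr(\mathcal E)\le2^m(4n^{-\delta})^{m/2}+(2n^{-\delta})^{m/2}\le n^{-\delta m/3},$$
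which is \eqref{eq:goal}.
\end{proof}

The density $\kappa$ of the $i$-cliques affects $m$ but not $\delta$.
This is what allowed us to choose $k$ before $\kappa$.

\section{Symmetric algebraic constructions}\label{sec:algebra}

\subsection{Finite edge independence}

Fix integers $b>a\ge1$ and $D\ge1$, and put $V=\F_q^b$, $n=q^b$ and $p=q^{-a}$.
Let $\mathcal P$ be the space of polynomials over $\F_q$ in $d$ blocks of $b$ variables that have degree at most $D$ in each block and are invariant under permutations of the blocks.
Choose $P_1,\dots,P_a\in\mathcal P$ independently and uniformly.
Let $G$ be the $d$-graph of all $d$-subsets of $V$ on which every $P_i$ vanishes.

\begin{lemma}[Interpolation]\label{lem:independence}
If $q>d$, then any collection of at most $D$ distinct $d$-sets are edges of $G$ independently, each with probability $p$.
\end{lemma}

\begin{proof}
Let the sets be $e_1,\dots,e_j$, and fix $i$.
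For each $l\ne i$ choose $z\in e_l\setminus e_i$.
A random affine function vanishing at $z$ vanishes somewhere on $e_i$ with probability at most $d/q<1$, so we can choose one with no zero on $e_i$.
Let $f$ be the product of these $j-1$ functions.
Then $f(x_1)\cdots f(x_d)\in\mathcal P$ is nonzero on $e_i$ and zero on every other $e_l$.
Evaluation is therefore a surjective linear map $\mathcal P\to\F_q^j$, and the lemma follows.
\end{proof}

\subsection{Rooted powers and links}

\begin{theorem}\label{thm:construction}
Let $d\ge3$ and $b>a\ge1$, and let $(F,R)$ be an $(a,b)$-balanced rooted $d$-graph.
There are $t\ge1$ and $\varepsilon>0$ such that, for every large prime power $q$, some $F^{(t)}$-free $d$-graph on $q^b$ vertices is $(q^{-a},\varepsilon)$-pseudorandom.
\end{theorem}

\begin{proof}
Put $\eta=\min\{a,b-a\}/b$, so that $p\le n^{-\eta}$ and $pn\ge n^\eta$.
Set
$$\varepsilon=\eta/5,\qquad h=\lceil4d/\eta\rceil,\qquad j=b|R|+1,\qquad D=\max\{4h,\,j\,e(F)\}.$$
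We show that $G$ has each required property with probability $1-o(1)$.

For an injection $\rho:R\to V$, let $Y_\rho$ count the injections $V(F)\to V$ that extend $\rho$ and map every edge not contained in $R$ to an edge of $G$.
Consider any $j$ injective extensions of $\rho$.
Let $I$ be the set of images of non-roots, and let $E$ be the set of images of edges not contained in $R$.
Add the extensions one at a time.
If $U$ is the set of non-roots that receive new images at some stage, then the edges meeting $U$ receive distinct new images.
Balance therefore gives $b|I|\le a|E|$, as in \cite{BC}.
By Lemma~\ref{lem:independence}, all members of $E$ are edges with probability $q^{-a|E|}\le n^{-|I|}$.
There are $O(n^i)$ tuples of extensions with $|I|=i$, so $\E Y_\rho^j=O(1)$.

By Markov's inequality, the probability that $Y_\rho\ge q/2$ for some $\rho$ is $O(q^{b|R|-j})=o(1)$.
On the other hand, $Y_\rho=|W\setminus W'|$, where $W$ is defined by the edge equations and $W'$ is the locus on which two vertices of $F$ have the same image.
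Both are defined by boundedly many polynomials of bounded degree.
Lemma~\ref{lem:points} gives an integer $t$, independent of $q$ and $\rho$, such that $Y_\rho<q/2$ implies $Y_\rho<t$.
Thus $G$ is $F^{(t)}$-free with probability $1-o(1)$.

Now fix a $(d-2)$-set $S$.
Let $B$ agree with $A(G_S)-p\mathbf J$ at the entries indexed by distinct vertices outside $S$, and be zero elsewhere.
In the expansion of $\E\tr B^{2h}$, a closed walk that uses some pair exactly once contributes zero.
Every other contributing walk uses $i\le h$ distinct pairs and at most $i+1$ vertices, and contributes $O(p^i)$.
Hence $\E\tr B^{2h}=O(n(pn)^h)$, and
$$\Pr\bigl(\|B\|>(pn)^{3/4}\bigr)=O\bigl(n(pn)^{-h/2}\bigr)=O(n^{1-2d}).$$
The matrices $B$ and $A(G_S)-p\mathbf J$ differ in at most $2dn$ entries, each by $p$.
Since $(pn)^{3/4}+p\sqrt{2dn}\le pn^{1-\varepsilon}$ for large $n$, a union bound over $S$ gives \eqref{eq:L1}.

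Lastly, fix $S\ne S'$.
A common edge $xy$ of the two links avoids $S\cup S'$.
As $xy$ ranges over such pairs, the sets $S\cup\{x,y\}$ and $S'\cup\{x,y\}$ are all distinct.
So $|E(G_S)\cap E(G_{S'})|$ is a sum of $2h$-wise independent indicators, with mean at most $\mu=p^2n^2/2$.
Its $2h$th central moment is $O(\mu^h)$.
It therefore exceeds $2\mu$ with probability $O(\mu^{-h})=O(n^{-8d})$, and a union bound gives \eqref{eq:L2}.
\end{proof}

\subsection{Norm hypergraphs}

For the explicit range of $t$ in Theorem~\ref{thm:complete}, we use a three-uniform version of the projective norm graph \cite{ARS}; compare \cite{Mubayi}.

\begin{proposition}\label{prop:norm}
Fix $s\ge2$ and $t>(s-1)!$.
For every large prime power $q$, there is a $K^{(3)}_{1,s,t}$-free $3$-graph on $n=q^{s-1}(q-1)$ vertices that is $(p,1/(4s))$-pseudorandom for some $p\ge1/q$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the direct product of the additive group $\F_{q^{s-1}}$ and the multiplicative group $\F_q^*$, with its operation written additively.
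Let $\Nm$ be the norm from $\F_{q^{s-1}}$ to $\F_q$, and put
$$\Sigma=\{(X,\Nm X):X\ne0\},\qquad p=|\Sigma|/n.$$
Then $1/q\le p\le1/(q-1)$.
Three distinct elements of $\Gamma$ form an edge of $G$ when their sum lies in $\Sigma$.

Alon, R\'onyai and Szab\'o \cite{ARS} proved that, for distinct $y_1,\dots,y_s\in\Gamma$, at most $(s-1)!$ elements $z$ satisfy $y_i+z\in\Sigma$ for all $i$.
For $s=2$, this just says that two distinct lines meet at most once.
Every link of $G$ is therefore $K_{s,t}$-free, so $G$ is $K^{(3)}_{1,s,t}$-free.

Fix $x\in\Gamma$ and let $M_{yz}$ be the indicator of $x+y+z\in\Sigma$.
The norm of $M-p\mathbf J$ is the largest modulus of the sum of a nontrivial character of $\Gamma$ over $\Sigma$.
These are Gauss sums over $\F_{q^{s-1}}$, of modulus at most $q^{(s-1)/2}$.
Setting the diagonal and the row and column of $x$ to zero changes the norm by at most $1+2\sqrt{|\Sigma|}$.
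Hence $\|A(G_{\{x\}})-p\mathbf J\|\le4q^{(s-1)/2}\le pn^{1-1/(4s)}$ for large $q$.

Finally, let $(Y,c)\in\Gamma$ be different from the identity.
If $Y=0$, the equation $\Nm(X+Y)=c\Nm(X)$ has no solution with $X\ne0$.
If $Y\ne0$, it becomes $\Nm(1+Y/X)=c$, which has at most $|\Sigma|/(q-1)\le2p^2n$ solutions.
Thus every vertex has degree at most $2p^2n$ in the intersection of the links of two distinct vertices, which gives \eqref{eq:L2}.
\end{proof}

\section{Two-colour rational Ramsey exponents}\label{sec:exponents}

A $d$-graph of density $p\ge1/n$ has an independent set of size $\Omega(p^{-1/(d-1)})$, by random deletion.
The missing logarithm can be recovered when few edges contain a $(d-1)$-set of large degree.
We use the condition
\begin{equation}\label{eq:tail}
\sum_{\substack{|T|=d-1\\ \deg T>Lpn}}\deg T\le CL^{-\varepsilon}pn^d\qquad\text{for every }L\ge1.
\end{equation}
The sampling argument below follows \cite{DLR}.

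\begin{lemma}\label{lem:upper}
Fix $d\ge3$, $C>0$ and $0<\varepsilon\le1$.
If $n^{-1}\le p\le n^{-\varepsilon}$ and an $n$-vertex $d$-graph $G$ satisfies \eqref{eq:tail}, then $\alpha(G)=\Omega((\log n/p)^{1/(d-1)})$.
\end{lemma}

\begin{proof}
Taking $L=1$ in \eqref{eq:tail} shows that $e(G)=O(pn^d)$.
Now put
$$L=n^{\varepsilon/(4d)},\qquad\Delta=L^{\varepsilon/2},\qquad M=(\Delta/p)^{1/(d-1)},$$
so that $L^4\le M\le n$.
Call an edge \emph{heavy} if it contains a $(d-1)$-set of degree greater than $Lpn$, and \emph{light} otherwise.
For $j\le d-1$, each $j$-set lies in at most $Lpn^{d-j}$ light edges.

Keep each vertex independently with probability $M/n$.
The expected number of surviving edges is $O(pM^d)=O(\Delta M)$, and the expected number of surviving heavy edges is $O(L^{-\varepsilon}\Delta M)=o(M)$.
For $2\le j\le d-1$, the expected number of surviving pairs of light edges with exactly $j$ common vertices is
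$$O(Lp^2M^{2d-j})=O(L\Delta^2M^{2-j})=O(L^2)=o(M).$$
Some outcome has at least $M/2$ vertices and satisfies all these bounds up to constant factors.
Delete one vertex from each heavy edge and from each such pair, and then delete the vertices of degree above a sufficiently large multiple of $\Delta$.
This leaves a linear induced subhypergraph with at least $M/4$ vertices and maximum degree $O(\Delta)$.
By Lemma~\ref{lem:DLR},
$$\alpha(G)=\Omega\bigl(M(\log\Delta/\Delta)^{1/(d-1)}\bigr)=\Omega\bigl((\log n/p)^{1/(d-1)}\bigr).\qedhere$$
\end{proof}

\begin{proposition}\label{prop:upper}
Let $d\ge3$ and $\gamma>1$.
Suppose that either
\begin{enumerate}[(i)]
\item $H=L_d(J)$, where $\ex(n,J)=O(n^{2-1/\gamma})$; or
\item $H=K^{(d)}_{s_1,\dots,s_{d-1},t}$, where $\gamma=s_1\cdots s_{d-1}$.
\end{enumerate}
Then $r_k(H;K_N^{(d)})=O((N^{d-1}/\log N)^\gamma)$ for every fixed $k$.
\end{proposition}

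\begin{proof}
Let $G$ be $H$-free on $n$ vertices, with $n$ large, and put $p=n^{-1/\gamma}$.
We first verify \eqref{eq:tail}, with constants depending only on $H$ and $\gamma$.

In case (i), every link $G_S$ is $J$-free.
The set $B$ of its vertices of degree greater than $Lpn$ has size $O(n/L)$.
If $B\ne\varnothing$, cover $V(G)$ by at most $2n/|B|$ sets $V_i$ of size at most $|B|$.
Every link edge meeting $B$ lies in some $B\cup V_i$.
Hence the degrees of the vertices of $B$ sum to at most
$$\frac{4n}{|B|}\ex(2|B|,J)=O\bigl(n|B|^{1-1/\gamma}\bigr)=O\bigl(L^{-(1-1/\gamma)}pn^2\bigr).$$
Summing over $S$ gives \eqref{eq:tail}.

In case (ii), we may assume that $s_1\ge2$.
For any $s_1$ vertices, the $(d-1)$-sets forming an edge with each of them contain no $K^{(d-1)}_{s_2,\dots,s_{d-1},t}$.
By Lemma~\ref{lem:box},
$$\sum_{|T|=d-1}\binom{\deg T}{s_1}=O\bigl(n^{s_1}n^{d-1-s_1/\gamma}\bigr)=O\bigl(n^{d-1}(pn)^{s_1}\bigr).$$
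If $\deg T>Lpn$, then $\binom{\deg T}{s_1}=\Omega((Lpn)^{s_1-1}\deg T)$.
The left side of \eqref{eq:tail} is therefore $O(L^{1-s_1}pn^d)$, as required.

Now take a union of $k$ $H$-free $d$-graphs.
If $T$ has degree greater than $Lkpn$ in the union, then one of the $k$ graphs contributes at least a $1/k$ fraction of that degree, and hence more than $Lpn$.
So the union satisfies \eqref{eq:tail} with $kp$ in place of $p$.
Decreasing $\varepsilon$ if necessary, Lemma~\ref{lem:upper} gives an independent set of size $\Omega((n^{1/\gamma}\log n)^{1/(d-1)})$.
This is at least $N$ when $n$ is a sufficiently large multiple of $(N^{d-1}/\log N)^\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\gamma=b/a$ and take $(F,R)$ from Theorem~\ref{thm:input}.
Apply Theorem~\ref{thm:construction} to the rooted $d$-graph $L_d(F)$, and let $J=F^{(t)}$ for the resulting $t$.
Since $F$ is connected and has a root, $J$ is connected.
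Thus $H=L_d(J)$ is tightly connected, and Theorem~\ref{thm:transfer} gives
$$\alpha_H(q^b)\le C(bq^a\log q)^{1/(d-1)}$$
for all large prime powers $q$.
Given a large $N$, let $q$ be the largest power of two for which the right side is less than $N$.
Then $q^a=\Theta(N^{d-1}/\log N)$, and
$$r_k(H;K_N^{(d)})\ge r(H,K_N^{(d)})>q^b=\Omega\bigl((N^{d-1}/\log N)^\gamma\bigr).$$
Proposition~\ref{prop:upper}(i) gives the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Complete $d$-partite $d$-graphs are tightly connected.
The preceding lower-bound argument applies to the second example in Section~\ref{sec:tools}, with $(a,b)=(1,s)$.
It gives the lower bound for one value of $t$, and hence for all larger values.
For $K^{(3)}_{1,s,t}$ with $t>(s-1)!$, use Proposition~\ref{prop:norm} in place of Theorem~\ref{thm:construction}.
The upper bounds follow from Proposition~\ref{prop:upper}(ii).
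\end{proof}

\section{Further applications: arbitrary tightly connected hypergraphs}\label{sec:general}

Without pseudorandomness, colours can still be merged at a logarithmic cost.
In particular, the next lemma shows that a polynomial Ramsey exponent of a tightly connected hypergraph does not depend on the fixed number of forbidden colours.

\begin{lemma}[Reduction to one colour]\label{lem:colours}
Let $d\ge3$, $n\ge3$ and $N\ge1$, and let $H$ be tightly connected.
For every $k$, if $r_k(H;K_N^{(d)})>n$, then
$$\alpha_H(n)<M:=\bigl\lceil2d^2k^{\binom d2}N\log n\bigr\rceil.$$
\end{lemma}

\begin{proof}
Take $H$-free $d$-graphs $G_1,\dots,G_k$ on $n$ vertices whose union has no independent $N$-set.
Inside a given $M$-set, choose a maximal linear family of edges of the union, of size $\nu$.
Every edge in the $M$-set contains a pair covered by this family.
The graph of covered pairs therefore has independence number less than $N$.
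Tur\'an's theorem gives $M^2/(d^2\nu+M)<N$, and so $\nu\ge M^2/(2d^2N)$.

Colour the pairs uniformly at random with $k$ colours.
The $\nu$ chosen edges belong to the merge independently, each with probability at least $k^{-\binom d2}$.
Thus the $M$-set is independent in the merge with probability at most $\exp(-\nu k^{-\binom d2})\le n^{-M}$.
A union bound and Lemma~\ref{lem:merge} complete the proof.
\end{proof}

\begin{proposition}\label{prop:bounded}
Let $H$ be a tightly connected $d$-partite $d$-graph, with $d\ge3$, and fix $\theta>0$.
For large $n$, if some $Q$-bounded $H$-free $d$-graph on $n$ vertices, with $Q\ge1$, has at least $\theta nQ^{d-1}$ edges, then $\alpha_H(n)\le(\log n)^{d^2}n/Q$.
\end{proposition}

\begin{proof}
Call the hypergraph $G$, and put $N=\lceil2n/Q\rceil$.
We may assume that $N\le n$.
Lemma~\ref{lem:box} shows that $n/Q\to\infty$.

Keep each vertex independently with probability $1/Q$.
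The expected number of surviving edges is $\mu=e(G)Q^{-d}\ge\theta n/Q$.
Summing over ordered pairs of intersecting edges, including equal ones, gives
$$\overline\Delta:=\sum_{e\cap f\ne\varnothing}Q^{-|e\cup f|}\le e(G)\sum_{j=1}^d\binom djQ^{d-j}Q^{-(2d-j)}\le2^d\mu.$$
By Janson's inequality \cite[Theorem~2.18]{JLR}, the random set is independent with probability at most $e^{-\mu^2/\overline\Delta}\le e^{-2^{-d}\mu}$.
Its size is at most $N$ with probability at least $1/2$.
By monotonicity, a uniform $N$-set is independent with probability at most $2e^{-2^{-d}\mu}\le e^{-cN}$, where $c=c(d,\theta)>0$.

Hence some $k=\lceil c^{-1}\log n\rceil$ relabellings of $G$ have no common independent $N$-set.
Lemma~\ref{lem:colours} now gives $\alpha_H(n)=O\bigl((\log n)^{\binom d2+1}n/Q\bigr)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
A maximum matching shows that $Q_H(n)\ge1$.
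The upper bound follows from Proposition~\ref{prop:bounded}.

For the lower bound, let $G$ be $H$-free on $n$ vertices and put $Q=Q_H(n)+1$.
Choose a maximal $Q$-bounded spanning subhypergraph $G'$, so that $e(G')<2^{-d-1}nQ^{d-1}$.
For $1\le j\le d$, call a $j$-set \emph{full} if it lies in exactly $Q^{d-j}$ edges of $G'$.
There are at most $\binom dje(G')Q^{j-d}$ full $j$-sets.
By maximality, every edge of $G$ contains a full set.

Keep each vertex with probability $1/Q$.
The expected number of surviving full sets is at most $2^de(G')Q^{-d}\le n/(2Q)$.
Deleting a vertex from each gives $\alpha(G)\ge n/(2Q)\ge n/(4Q_H(n))$.
\end{proof}

We finish by encoding Zarankiewicz problems as Ramsey problems.
Let $J$ be a connected bipartite graph with at least two edges and with ordered vertex classes.
Let $z(n,J)$ be the maximum number of edges in a bipartite graph with parts $X,Y$ of size $n$ that has no copy of $J$ with its first class in $X$.

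Fix an edge $x_0y_0$ of $J$, with $x_0$ in the first class.
To form the $3$-graph $H_J$, start with an edge $\{v_1,v_2,v_3\}$.
For each of the six permutations $(i,j,l)$ of $(1,2,3)$, attach a cone over $J$ with apex $v_i$ in which $x_0=v_j$ and $y_0=v_l$.
All other vertices of the six cones are distinct.
The resulting $3$-graph is tripartite and tightly connected.

\begin{corollary}\label{cor:zar}
There are $c,C>0$ such that, for large $n$,
$$\frac{cn}{\sqrt{z(n,J)}}\le\alpha_{H_J}(n)\le\frac{Cn\log^9n}{\sqrt{z(n,J)}}.$$
Consequently, for every real $\gamma\ge1$, we have $z(n,J)=n^{2-1/\gamma+o(1)}$ if and only if $r(H_J,K_N^{(3)})=N^{2\gamma+o(1)}$.
\end{corollary}

\begin{proof}
For the lower bound, Theorem~\ref{thm:general} reduces the task to proving $\ex(n,H_J)=O(n\,z(n,J))$.
At the cost of a constant factor, consider an $H_J$-free $3$-graph with parts $V_1,V_2,V_3$, and put $h=6|V(J)|$.
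Call an edge $v_1v_2v_3$, with each $v_i\in V_i$, \emph{$(i,j,l)$-blocked} if some set $B$ of at most $h$ vertices outside the edge meets every copy of $J$ in the link of $v_i$ with $x_0=v_j$ and $y_0=v_l$.
An edge blocked in none of the six ways extends greedily to $H_J$, so every edge is blocked.

Fix $(i,j,l)$ and $v_i$, and choose a set $B$ for each $(i,j,l)$-blocked edge at $v_i$.
Let $U$ be a uniformly random vertex subset.
Retain the pair $v_jv_l$ if it lies in $U$ and its set $B$ avoids $U$.
Each pair is retained with probability at least $2^{-h-2}$.
The retained graph has no copy of $J$ with its first class in $V_j$, since such a copy would avoid the set $B$ assigned to its edge $x_0y_0$.
Thus at most $2^{h+2}z(n,J)$ edges at $v_i$ are $(i,j,l)$-blocked, which gives the required bound.

For the upper bound, put $m=\lfloor n/3\rfloor$, $z=z(m,J)$ and $D=\lceil\sqrt z\,\rceil$.
Sampling vertices shows that $z=\Theta(z(n,J))$, and $\sqrt m\le D\le m$.
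We first find a graph $B_0$ with two parts of size $m$, at least $z/6$ edges and maximum degree at most $D$, that avoids $J$ in the specified orientation.
Start with an extremal graph.
If at least $z/3$ edges have both ends of degree at most $D$, keep those edges.
Otherwise, some $D$ vertices in one part meet at least $z/3$ edges.
Together with a suitable $D$ vertices in the other part, they span at least $Dz/(3m)$ edges.
Since $J$ is connected, $\lfloor m/D\rfloor$ disjoint copies of this subgraph, with isolated vertices added, give $B_0$.

Identify both parts of $B_0$ with $\mathbb Z_m$, and add a third part $W$ of size $m$.
For each $w\in W$, let the link of $w$ be $B_0$ with its two parts shifted by independent uniform elements of $\mathbb Z_m$.
This tripartite $3$-graph is $H_J$-free, because the central edge of a copy would have a vertex in $W$, whose link would contain $J$ in both orientations.
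It has at least $mz/6=\Omega(nD^2)$ edges.

Vertices of $W$ have degree at most $D^2$, and pairs meeting $W$ have degree at most $D$.
For any other vertex, its degree divided by $D$ is a sum of independent $[0,1]$-valued variables with total mean at most $D$.
The same is true of the degree of any other pair.
By the Chernoff bound, each such sum exceeds $6D$ with probability at most $2^{-6D}$.
Some outcome is therefore $6D$-bounded.
Add isolated vertices to reach order $n$, and apply Proposition~\ref{prop:bounded}.
\end{proof}

For instance, determining the exponent of $r(H_J,K_N^{(3)})$ for $J=C_8$ or $J=K_{4,4}$ is equivalent to determining the Tur\'an exponent of that graph.

\end{document}
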